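\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbf{R}}}
\def\HH{{\mathbf{H}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\sect}[1]{\par\vspace{.15in}\begin{center}{\bf #1}\end{center}\nopagebreak}
\newenvironment{stat}[1]{\par\vspace{.1in}\noindent{\bf #1.}\ \itshape}{\par\vspace{.1in}}
\newcommand{\eop}{\hfill$\Box$\par\vspace{.1in}}
\begin{document}
\title{Sharp zero-free regions for eigenfunctions of anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

This paper is about the complex zeros of solutions of the problem
\begin{equation}\label{problem}
-y''+P(z)y=\lambda y,\qquad y\in L^2(\R).
\end{equation}
Throughout, the potential $P$ is a real polynomial of even degree $d\geq4$ whose leading coefficient is positive. The eigenvalues are real and simple, and the eigenfunctions, which we take to be real on $\R$, are entire functions of finite order \cite{S}.

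Eremenko, Gabrielov and Shapiro \cite[Theorem 1]{EGS} proved that when $P$ is even and $d=4$, the eigenfunctions have no zeros off the two coordinate axes. The case $P=z^4$, a conjecture of Titchmarsh, had been settled by Hille \cite[pp.~617--618]{Hille}. In higher degrees there are in general infinitely many zeros off the axes. Nevertheless, the quartic theorem is the first case of a sharp statement which holds in every degree.

\begin{stat}{Theorem 1}
Let $P(z)=p_0+p_1z^2+\dots+p_Nz^{2N}$, $d=2N$, where $p_0,p_1$ are arbitrary real numbers and $p_j\geq0$ for $j\geq2$. If a zero $z$ of an eigenfunction lies on neither coordinate axis, then
\begin{equation}\label{sector}
\frac{\pi}{d-2}<|\arg z|<\pi-\frac{\pi}{d-2}.
\end{equation}
For each $d\geq6$, the zeros which occur for these potentials are dense in the region $(\ref{sector})$.
\end{stat}

For $d=4$ the hypothesis holds for every even potential and the region (\ref{sector}) is empty. This is the theorem of \cite{EGS}. For $d=6$ no condition on the signs is needed, and one can be more precise. Constant terms of potentials play no role and are omitted.

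\begin{stat}{Theorem 2}
Let $P(z)=t(z^6+2bz^4)+sz^2$, where $t>0$ and $b,s\in\R$. If a zero $z$ of an eigenfunction lies on neither coordinate axis, then
\begin{equation}\label{sextic}
\Re (z^2)<-b.
\end{equation}
When $b$ is fixed and $t,s$ vary, such zeros are dense in the region $(\ref{sextic})$.
\end{stat}

The sextic theorem of \cite{EGS} concerns only the exceptional eigenfunctions with finitely many zeros, those of the quasi-exactly solvable potentials of Turbiner and Ushveridze \cite{U}. It follows at once from Theorem~2.

\begin{stat}{Corollary {\rm (\cite[Theorem 2]{EGS})}}
If an eigenfunction of an even sextic potential has the form $Q\exp T$ with polynomials $Q$ and $T$, then all its zeros lie on the coordinate axes.
\end{stat}

Evenness can also be dropped. After a real translation, every quartic potential has the form in the next theorem.

\begin{stat}{Theorem 3}
Let $P(z)=t(z^4+az^2)+sz$, where $t>0$ and $a,s\in\R$. Then every non-real zero $z$ of an eigenfunction satisfies
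\begin{equation}\label{quartic}
(\Im z)^2>2(\Re z)^2+a.
\end{equation}
When $a$ is fixed and $t,s$ vary, such zeros are dense in the region $(\ref{quartic})$.
\end{stat}

These three theorems are cases of our main result, which applies to all potentials. Write
$$P(z)=V(z^k),\qquad k\in\{1,2\},$$
with a polynomial $V$. The choice $k=1$ is always possible, and $k=2$ is possible when $P$ is even. Let $I=\R$ for $k=1$ and $I=[0,\infty)$ for $k=2$, and put
$$V_c(w)=\frac{V(w)-V(c)}{w-c},\qquad c\in I.$$
With a point $w_0$ of the open upper half-plane $\HH$ we associate the half-strip
$$\Pi(w_0)=\{w:\ \Re w\geq\Re w_0,\ \ 0<\Im w\leq\Im w_0\}.$$
A set $D\subset\HH$ is called {\em monotone} if $\Pi(w)\subset D$ for all $w\in D$. Let $G$ be the largest monotone set on which
\begin{equation}\label{pick}
\Im V_c(w)\geq0\quad\mbox{for all}\quad c\in I.
\end{equation}
Finally, let $Z$ be the set of all points $z^k$, where $z$ is a zero of an eigenfunction of one of the potentials
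\begin{equation}\label{family}
tP(z)+sz^k,\qquad t>0,\quad s\in\R.
\end{equation}

\begin{stat}{Theorem 4}
a) If $y$ is an eigenfunction of $(\ref{problem})$ and $z^k\in G$, then $y(z)y'(z)\neq0$.

\noindent
b) If $w\in\HH$ and $V_c(w)$ is real for some $c\in I$, then $w$ belongs to the closure of $Z$.

\noindent
c) An open monotone set is disjoint from $Z$ if and only if it is contained in $G$.
\end{stat}

The hypothesis of b) says that $w=z^k$, where $z$ is a turning point of one of the potentials (\ref{family}) at some energy not below its minimum on $\R$. So for open monotone sets, absence of zeros is equivalent to absence of classical turning points. Sharpness here, as in Theorems 1--3, refers to a family of potentials and not to each of its members. Part a) shows that the inequalities (\ref{sector})--(\ref{quartic}) hold for the zeros of $y'$ as well. In Section~6 we give two more extensions of the quartic theorem of \cite{EGS}, one to asymmetric potentials and one to radial equations.

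To our knowledge, the results on zeros obtained since \cite{EGS} for the problem (\ref{problem}) with a general potential are asymptotic. The limit $\lambda\to\infty$ was studied in \cite{EGS2} and by Giller \cite{Giller}. Hezari \cite{Hezari} treated the semiclassical limit, including asymmetric quartic potentials. For the older theory of large zeros see \cite{Bank}. Exact results for $PT$-symmetric cubic and quartic potentials are contained in \cite{EG}. Theorem~4a) applies to every zero of every eigenfunction, in any degree.

The proofs in \cite{EGS} are topological. We return instead to Hille's Green transform \cite[Chapter 11]{Hille}, which was also used to find zero-free regions for anharmonic oscillators in \cite{LMSW} and \cite{Shin}. On horizontal lines it gives the angle $\pi/d$ in Theorem~1, provided that $p_1\geq0$. The idea of integrating along level curves of a primitive of the coefficient is Hille's too. What we add is to split off from $P-\lambda$ a factor $z^k-c$, and to use paths which are straightened by the primitive of this factor alone. These paths depend on $P$ and $\lambda$ only through $c$, and the main work is to keep them inside a half-strip. Part b) is proved by the standard Airy approximation near a turning point.

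\sect{2. Preliminaries}

An eigenfunction and its derivative tend to zero as $z\to\infty$ in a sufficiently narrow sector around either real half-axis \cite{S}. If $P$ is even, each eigenfunction is even or odd, so $y(0)y'(0)=0$, and the zeros of $y$ and of $y'$ are symmetric in both axes.

If $y''=R(z)y$ and $z(\tau)$ is a smooth path, then along this path
\begin{equation}\label{green}
\frac{d}{d\tau}\left(\overline{y}\,y'\right)=|y'|^2\,\overline{\dot z}+R\,|y|^2\,\dot z .
\end{equation}
This is the differential form of the Green transform. On the real line it shows that $yy'$ increases wherever $R\geq0$, for a real non-constant solution $y$.

The following notation is used in the rest of the paper. Let $\Omega$ be the open upper half-plane if $k=1$, and the open first quadrant if $k=2$. Then $w=z^k$ maps $\Omega$ conformally onto $\HH$. Given $c\in I$, we put for $z\in\Omega$
$$z=X+iY,\qquad \beta=\arg(w-c)\in(0,\pi),\qquad \theta=(k-1)\arg z.$$
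Since $c\geq0$ when $k=2$, we always have
\begin{equation}\label{theta}
0\leq\theta\leq\beta/2.
\end{equation}
We also put
$$J=(-\infty,c]\quad\mbox{if}\quad k=1,\qquad J=[0,\sqrt c\,]\quad\mbox{if}\quad k=2.$$

\begin{stat}{Lemma 1}
Let $y$ be an eigenfunction of $(\ref{problem})$, and let $c$ be the smallest point of $I$ at which $V(c)\leq\lambda$. Then $yy'\geq0$ on $J$, and in $\Omega$ we have
$$P(z)-\lambda=(w-c)K(z),\quad\mbox{where}\quad \Im K(z)\geq\Im V_c(w).$$
\end{stat}

{\em Proof.} The set $\{w\in I:V(w)\leq\lambda\}$ is compact. It is not empty, for otherwise $yy'$ would increase on $\R$ while tending to $0$ at both ends. So $c$ exists. In the interior of $J$ we have $P>\lambda$, and $yy'$ vanishes at the left end of $J$, which is $-\infty$ or $0$. Hence $yy'\geq0$ on $J$. Finally,
$$K(z)=V_c(w)+\frac{V(c)-\lambda}{w-c},$$
and the last term has non-negative imaginary part in $\HH$.\eop

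\sect{3. Common part of the proofs}

Fix $k$ and $c\in I$. We shall use (\ref{green}) on paths in $\Omega$ which satisfy
\begin{equation}\label{flow}
(w-c)\,\dot z=e^{i\delta}
\end{equation}
with a real constant $\delta$. On such a path $\dot w=kz^{k-1}e^{i\delta}/(w-c)$, so
\begin{equation}\label{direction}
\arg\dot w=\delta+\theta-\beta.
\end{equation}

\begin{stat}{Proposition 1}
For every $z_0\in\Omega$ there exist $\delta\in[0,\pi/2)$ and a solution $z:[0,\tau_1)\to\Omega$ of $(\ref{flow})$, where $0<\tau_1\leq\infty$, such that $z(0)=z_0$ and

\noindent
(i) $w(\tau)\in\Pi(w_0)$ for all $\tau$, where $w_0=z_0^k$;

\noindent
(ii) $\beta>2\delta$ at all points of the path;

\noindent
(iii) as $\tau\to\tau_1$, either $z(\tau)$ tends to a point of $J$, or $z(\tau)\to\infty$ and $\arg z(\tau)\to0$.
\end{stat}

We prepare the proof with two lemmas. Consider the primitive of $z^k-c$ given by
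$$\zeta(z)=\frac{(z-c)^2}{2}\quad\mbox{if}\quad k=1,\qquad \zeta(z)=\frac{z^3}{3}-cz\quad\mbox{if}\quad k=2.$$
It is real and decreasing on $J$. Equation (\ref{flow}) says that $\zeta(z(\tau))$ moves with constant velocity $e^{i\delta}$. In the two cases we have
\begin{equation}\label{imzeta}
\Im\zeta=Y(X-c)\quad\mbox{and}\quad\Im\zeta=Y(X^2-Y^2/3-c),
\end{equation}
respectively. Let $U=\{z\in\Omega:\Im\zeta(z)<0\}$. By (\ref{imzeta}), $J\subset\partial U$, and $\Re w<c$ in $U$.

\begin{stat}{Lemma 2}
The function $\zeta$ maps $U$ conformally onto a convex region, and it is a homeomorphism between the closures.
\end{stat}

{\em Proof.} For $k=1$, $U$ is a quadrant with vertex $c$ and the image is the lower half-plane. Let $k=2$. Then $\partial U$ consists of the arc of the curve $X^2-Y^2/3=c$ from $\infty$ to $\sqrt c$, the segment from $\sqrt c$ to $0$, and the positive imaginary ray. There are no critical points of $\zeta$ inside these pieces. On the first two, $\zeta$ is real and increases from $-\infty$ to $0$. On the third, $\zeta=-i(Y^3/3+cY)$. So $\partial U$ is mapped bijectively onto the boundary of the third quadrant. As $\zeta$ is a proper map, the number of preimages in $U$ is constant in each of the two regions complementary to this boundary. Outside the quadrant this number is $0$, because $\Im\zeta<0$ in $U$. Inside it is $1$, as one sees near a point of the negative imaginary ray. Thus $\zeta$ is a proper continuous bijection of $\overline U$ onto the closed quadrant.\eop

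For $z\in U$ and $x\in J$ put
$$\delta(z,x)=\arg\left(\zeta(x)-\zeta(z)\right)\in(0,\pi).$$
Since $\zeta$ decreases on $J$, this is an increasing function of $x$. To each $z\in U$ we assign the point $x(z)\in J$ defined by
$$x(z)=\Re w\quad\mbox{if}\quad k=1,\qquad x(z)=\sqrt{\max\{\Re w,0\}}\quad\mbox{if}\quad k=2.$$
It is a non-decreasing function of $\Re w$ alone.

\begin{stat}{Lemma 3}
At every point $z\in U$,
$$\beta-\theta-\pi/2<\delta(z,x(z))<\beta/2.$$
\end{stat}

This is an elementary computation, which is carried out in the Appendix.
\vspace{.1in}

{\em Proof of Proposition 1.} We distinguish two cases.
\vspace{.1in}

\noindent
{\em Case 1: $z_0\notin U$.} Let $C=\Im\zeta(z_0)\geq0$ and $\delta=0$. Our path is the arc $0<Y\leq\Im z_0$ of the level curve $\Im\zeta=C$ in $\Omega$, that is,
$$X=c+C/Y\quad\mbox{if}\quad k=1,\qquad X^2=c+Y^2/3+C/Y\quad\mbox{if}\quad k=2.$$
As $\zeta'\neq0$ in $\Omega$, we may use $\tau=\zeta(z)-\zeta(z_0)$ as a parameter. Then (\ref{flow}) holds, and $Y$ decreases as $\tau$ increases. Property (ii) is trivial. When $Y\to0$, the arc tends to the right end of $J$ if $C=0$, and to infinity with $\arg z\to0$ if $C>0$. This gives (iii).

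The quantity $k/\dot w$ equals $z-c$ for $k=1$ and $z-c/z$ for $k=2$. Its imaginary part is positive. Its real part is non-negative, because on our arc $X\geq c$ in the first case and $|z|^2>c$ in the second. Therefore $\Re\dot w\geq0$ and $\Im\dot w<0$, which gives (i).
\vspace{.1in}

\noindent
{\em Case 2: $z_0\in U$.} Let $x_0=x(z_0)$ and $\delta=\delta(z_0,x_0)$. By Lemma~3, $0<\delta<\pi/2$. By Lemma~2, the half-open segment $[\zeta(z_0),\zeta(x_0))$ is the image of a path $z(\tau)$ in $U$ which begins at $z_0$, satisfies (\ref{flow}) and tends to $x_0$. So (iii) holds, and
\begin{equation}\label{const}
\delta(z(\tau),x_0)=\delta\quad\mbox{for all}\quad\tau.
\end{equation}

Suppose that $\Re w(\tau)=\Re w_0$ for some $\tau$. Then $x(z(\tau))=x_0$, so (\ref{const}), Lemma~3 and (\ref{theta}) show that at this point
$$-\pi/2<\delta+\theta-\beta<\theta-\beta/2\leq0.$$
By (\ref{direction}), $\Re\dot w(\tau)>0$. Thus the function $\Re w(\tau)-\Re w_0$ vanishes at $\tau=0$ and has positive derivative at each of its zeros. It follows that $\Re w(\tau)\geq\Re w_0$ on the whole path.

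Consequently $x(z(\tau))\geq x_0$ for all $\tau$. Applying Lemma~3 at $z(\tau)$ we obtain
$$\delta=\delta(z(\tau),x_0)\leq\delta\big(z(\tau),x(z(\tau))\big)<\beta/2,$$
which is (ii). Now (ii) and (\ref{theta}) give $-\pi<\delta+\theta-\beta<0$ on the whole path. So $\Im w(\tau)$ decreases, and the proof of (i) is complete.\eop

\begin{stat}{Proposition 2}
Let $z_0\in\Omega$, let $K$ be holomorphic in $\Omega$, and let $y$ be a non-constant solution of $y''=(z^k-c)K(z)y$ in $\Omega$. Suppose that

\noindent
1) $\Im K(z)\geq0$ whenever $z^k\in\Pi(z_0^k)$;

\noindent
2) $\overline y\,y'$ has a real non-negative limit at each point of $J$;

\noindent
3) $\overline y\,y'\to0$ as $z\to\infty$, $\arg z\to0$.

\noindent
Then $y(z_0)y'(z_0)\neq0$.
\end{stat}

{\em Proof.} On the path of Proposition~1 consider $F(\tau)=\Im(e^{-i\delta}\,\overline y\,y')$. From (\ref{green}) and (\ref{flow}) we get
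$$\frac{dF}{d\tau}=\frac{\sin(\beta-2\delta)}{|w-c|}\,|y'|^2+|y|^2\,\Im K.$$
The second term is non-negative by (i) and 1). By (ii) we have $0<\beta-2\delta<\pi$, so the first term is positive except at the isolated zeros of $y'$. Thus $F$ is strictly increasing. By (iii), 2) and 3), it tends to $-L\sin\delta$ with some $L\geq0$ as $\tau\to\tau_1$. This limit is non-positive, so $F(0)<0$.\eop

\sect{4. Completion of the proofs of the zero-free statements}

{\em Theorem 4a).} By symmetry we may assume that the given point $z$ lies in $\Omega$. As $G$ is monotone, (\ref{pick}) holds on $\Pi(z^k)$. With $c$ and $K$ from Lemma~1, conditions 1) and 2) of Proposition~2 are therefore satisfied. Condition 3) was recalled at the beginning of Section~2. Hence $y(z)y'(z)\neq0$.\eop

{\em The inequality in Theorem 1.} Take $k=2$ and $V(w)=\sum p_jw^j$. For $1\leq m\leq N-1$ and $c\geq0$, the coefficient of $w^m$ in $V_c$ is
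$$\sum_{j=m+1}^Np_jc^{\,j-1-m}\geq0.$$
The constant term of $V_c$ is real. So (\ref{pick}) holds on the set
$$\{w\in\HH:\ \arg w\leq\pi/(N-1)\}.$$
This set is monotone: it is all of $\HH$ if $N=2$, and its angle is at most $\pi/2$ if $N\geq3$. By Theorem~4a), there are no zeros in the open first quadrant with $\arg z\leq\pi/(d-2)$. Reflections in the axes give (\ref{sector}).\eop

{\em The inequality in Theorem 2.} Take $k=2$ and $V(w)=t(w^3+2bw^2)+sw$. Then
\begin{equation}\label{im6}
\Im V_c(w)=t\,(2\Re w+2b+c)\Im w .
\end{equation}
Hence $G=\{w\in\HH:\Re w\geq-b\}$, and (\ref{sextic}) follows from Theorem~4a) and symmetry.\eop

{\em The inequality in Theorem 3.} Take $k=1$ and $V=P$. Up to a real additive constant, $V_c(z)=t(z^3+cz^2+(c^2+a)z)$, so
\begin{equation}\label{im4}
\Im V_c(z)=tY\left((c+X)^2+2X^2+a-Y^2\right).
\end{equation}
Thus $G$ contains the monotone set $\{X\geq0,\ Y>0,\ Y^2\leq2X^2+a\}$. This proves (\ref{quartic}) for zeros with $X\geq0$, $Y>0$. The other non-real zeros are reduced to these by conjugation and by the substitution $z\mapsto-z$, which only changes the sign of~$s$.\eop

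\sect{5. Sharpness}

{\em Theorem 4b).} Let $w_1\in\HH$ and $V_c(w_1)\in\R$. The polynomial $V_c$ has degree $d/k-1\geq1$, so the set on which it is real has no isolated points. Since $\overline Z$ is closed, we may move $w_1$ slightly within this set and assume that $V_c'(w_1)\neq0$. Put
$$s=-V_c(w_1),\qquad P_1(z)=P(z)+sz^k,\qquad E=V(c)+sc.$$
Then
$$P_1(z)-E=(z^k-c)\left(V_c(z^k)-V_c(w_1)\right).$$
This polynomial has a real zero $x_1$, because $c\in I$, and a simple zero $z_1\in\Omega$ with $z_1^k=w_1$.

Consider the self-adjoint operator $L_h=-h^2d^2/dx^2+P_1$ in $L^2(\R)$, and let $h\to0+$. Take a smooth function $\varphi\neq0$ with compact support, and put $\varphi_h(x)=\varphi((x-x_1)/\sqrt h)$. Then
$$\|(L_h-E)\varphi_h\|=O(\sqrt h)\,\|\varphi_h\|.$$
So $L_h$ has an eigenvalue $E_h$ with $E_h\to E$. The corresponding eigenfunction $y_h$ belongs to the potential $h^{-2}P_1$, which is of the form (\ref{family}).

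Choose points $z_h\to z_1$ with $P_1(z_h)=E_h$, and set
$$f_h(\xi)=C_h\,y_h(z_h+h^{2/3}\xi),$$
where $C_h>0$ is chosen so that $|f_h(0)|+|f_h'(0)|=1$. These functions satisfy
$$f_h''=h^{-2/3}\left(P_1(z_h+h^{2/3}\xi)-P_1(z_h)\right)f_h .$$
The coefficient tends to $\kappa\xi$ locally uniformly, where $\kappa=P_1'(z_1)\neq0$. Along a sequence of values of $h$ for which the initial data converge, $f_h$ tends locally uniformly to a solution $f\not\equiv0$ of $f''=\kappa\xi f$.

The entire function $f$ has a zero. Otherwise, being of finite order, it would have a polynomial logarithmic derivative $q$, and $q'+q^2=\kappa\xi$ is impossible for reasons of degree. By Hurwitz's theorem, along our sequence $y_h$ has a zero at distance $O(h^{2/3})$ from $z_h$. Hence $w_1\in\overline Z$.\eop

{\em Theorem 4c).} Passing from $P$ to a potential (\ref{family}) replaces $V_c$ by $tV_c+s$ and does not change $G$. So $G\cap Z=\emptyset$ by a). Conversely, let $D$ be an open monotone set not contained in $G$. Then $\Im V_c(w)<0$ for some $w\in D$ and $c\in I$. As $V_c$ is a non-constant real polynomial with positive leading coefficient, $\Im V_c(w+r)>0$ for large $r>0$. The ray $\{w+r:r\geq0\}$ lies in $D$, so $V_c$ is real at some point of $D$. By b), $D$ meets $Z$.\eop

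{\em Density in Theorems 1--3.} Each of the three classes of potentials is preserved by the corresponding transformations (\ref{family}). In view of the symmetries of the zeros, it is enough to check the hypothesis of Theorem~4b) at the points $w=z^k$, where $z\in\Omega$ belongs to the region in question.

In Theorem~1, let $\phi=\arg w\in(\pi/(N-1),\pi)$. Among the numbers $\Im w^m$, $1\leq m\leq N-1$, the first is positive. There is also a negative one, given by the least $m$ with $m\phi>\pi$. So there exist positive $p_2,\dots,p_N$ with $\sum_{j\geq2}p_j\Im w^{j-1}=0$, and for these coefficients $V_0(w)$ is real.

In Theorem~2, let $\Re w<-b$. Then (\ref{im6}) vanishes for $c=-2(\Re w+b)>0$. In Theorem~3, let $Y^2>2X^2+a$. Then (\ref{im4}) vanishes for some real $c$.\eop

\sect{6. Quasi-exactly solvable, asymmetric and radial potentials}

{\em Proof of the Corollary.} Write $P$ as in Theorem~2 and let $y=Q\exp T$. The differential equation gives $(T')^2\sim tz^6$ at infinity, and $y\in L^2(\R)$ implies $T\sim-\sqrt t\,z^4/4$. So $y(iz)$ also belongs to $L^2(\R)$. Up to a constant factor it is an eigenfunction of the potential
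$$-P(iz)=t(z^6-2bz^4)+sz^2.$$
If $y$ had a zero $z$ off the axes, Theorem~2 for these two potentials would give both $\Re(z^2)<-b$ and $\Re(-z^2)<b$, a contradiction.\eop

The next result describes where the imaginary zeros of an even quartic oscillator go when a linear term is added.

\begin{stat}{Theorem 5}
Let $P(z)=t(z^4+az^2)+sz$ with $s\neq0$, and let $y$ be an eigenfunction such that $s\,y(0)y'(0)\leq0$. Then all non-real zeros of $y$ satisfy $s\Re z>0$. The hypothesis always holds for the ground state.
\end{stat}

{\em Proof.} Replacing $z$ by $-z$ if necessary, assume that $s<0$ and $y(0)y'(0)\geq0$. There is a smallest $r\geq0$ with $P(r)\leq\lambda$, since otherwise $yy'$ would increase on $[0,\infty)$ and could not tend to $0$. As in Lemma~1, $yy'\geq0$ on $[0,r]$. We apply Proposition~2 with $k=2$, $c=r^2$ and
$$K(z)=\frac{P(z)-\lambda}{z^2-c}=t(z^2+c+a)+\frac{s}{z+r}+\frac{P(r)-\lambda}{z^2-c}.$$
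All three terms have non-negative imaginary part in the open first quadrant, so $y$ has no zeros there. On the ray $z=i\tau$, $\tau>0$, formula (\ref{green}) gives
$$\frac{d}{d\tau}\Re(\overline y\,y')=-s\tau|y|^2,$$
so $\Re(\overline y\,y')>0$ on this ray. By conjugation, all non-real zeros satisfy $\Re z<0$.

For any $s$, the derivative of $y'(x)y(-x)+y(x)y'(-x)$ is $2sx\,y(x)y(-x)$. Therefore
$$y(0)y'(0)=-s\int_0^\infty x\,y(x)y(-x)\,dx.$$
The ground state has no real zeros, so for it the integral is positive.\eop

Now let $P$ be even and $\ell>0$. Eigenfunctions of the radial problem
\begin{equation}\label{radial}
-y''+\left(P(z)+\frac{\ell(\ell+1)}{z^2}\right)y=\lambda y,\qquad y(0)=y(+\infty)=0,
\end{equation}
have the form $y=z^{\ell+1}\psi(z^2)$ with a real entire function $\psi$.

\begin{stat}{Theorem 6}
The function $\psi$ has no zeros in the set $G$ defined by $P$ and $k=2$. So the inequalities in Theorems 1 and 2 hold for the zeros of $\psi(z^2)$ off the axes. In particular, if $d=4$, all zeros of $\psi$ are real.
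\end{stat}

{\em Proof.} Put $W(w)=V(w)+\ell(\ell+1)/w$. We have $\overline y\,y'=O(|z|^{2\ell+1})$ at the origin. Condition 3) of Proposition~2 follows from the Liouville--Green asymptotics of the solution which decays at $+\infty$ \cite[Chapter 6]{Olver}. The proof of Lemma~1 now applies on the positive ray, with $W$ in place of $V$. It gives a smallest $c>0$ with $W(c)\leq\lambda$, the inequality $yy'\geq0$ on $J$, and
$$\Im K(z)\geq\Im W_c(w)=\Im V_c(w)-\frac{\ell(\ell+1)}{c}\,\Im\frac1w\geq\Im V_c(w).$$
So Proposition~2 applies at every $z_0\in\Omega$ with $z_0^2\in G$.\eop

\sect{Appendix. Estimates of angles}

We prove Lemma~3. Write $w=u+iv$, $x=x(z)$ and $\delta=\delta(z,x)$. Recall that $u<c$, $v>0$ and $0<\delta<\pi$.
\vspace{.1in}

\noindent
{\em Case 1: $k=2$ and $u\leq0$.} Here $x=0$ and $\zeta(0)-\zeta(z)=z(3c-w)/3$. Hence
$$\delta=\theta+\arg(3c-w),\quad\mbox{where}\quad-\pi<\arg(3c-w)<0.$$
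So $\delta<\theta\leq\beta/2$. Further, $\arg(3c-w)\geq\arg(c-w)=\beta-\pi$ and $\theta\geq\pi/4$, whence
$$\delta\geq\theta+\beta-\pi\geq\beta-\theta-\pi/2.$$
If $c>0$ the first inequality is strict. If $c=0$ the second one is strict, since then $\theta>\pi/3$ in $U$.
\vspace{.1in}

\noindent
{\em Case 2: $k=1$, or $k=2$ and $u>0$.} Here $x^k=u$. Integrating $d\zeta/dw$ over the vertical segment from $w$ to $u$ we obtain
$$\zeta(x)-\zeta(z)=i\int_0^vg(\sigma)\,d\sigma,$$
where
$$g(\sigma)=c-u-i\sigma\quad\mbox{if}\quad k=1,\qquad g(\sigma)=\frac{c-u-i\sigma}{2\sqrt{u+i\sigma}}\quad\mbox{if}\quad k=2.$$
On $[0,v]$ the argument of $g$ strictly decreases from $0$ to $\beta-\pi-\theta$, and this last number exceeds $-3\pi/4$. The argument of the integral therefore lies strictly between these two values, and
$$\beta-\theta-\pi/2<\delta<\pi/2.$$
This contains the lower estimate.

For the upper estimate put $\rho=v/(c-u)$, so that $\beta=\pi-\arctan\rho$. It is enough to show that
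\begin{equation}\label{cot}
\cot\delta\geq\rho/2.
\end{equation}
Indeed, by the strict concavity of $\arctan$ on $[0,\infty)$ we then have
$$\delta\leq\frac\pi2-\arctan\frac\rho2<\frac\pi2-\frac12\arctan\rho=\frac\beta2.$$

For $k=1$ we have $\zeta(x)-\zeta(z)=v^2/2+iv(c-u)$, and (\ref{cot}) is an equality. For $k=2$ put $A=3c-x^2$. Using $Y^2=X^2-x^2$ we compute
$$3\left(\zeta(x)-\zeta(z)\right)=\frac{Y^2}{X+x}\left(A+2X(X+x)\right)+iY(A-2X^2).$$
The imaginary part is positive and $X>x$. Consequently
$$A>2X^2>X(X+x)\quad\mbox{and}\quad0<A-2X^2<3(c-x^2).$$
It follows that
$$\cot\delta=\frac{Y\left(A+2X(X+x)\right)}{(X+x)(A-2X^2)}>\frac{XY}{c-x^2}=\frac{\rho}{2}.$$
This proves (\ref{cot}) and the lemma.\eop

\begin{thebibliography}{99}
\bibitem{Bank} S. Bank, A note on the zeros of solutions of $w''+P(z)w=0$ where $P$ is a polynomial, Appl. Anal. 25 (1987), 29--41.
\bibitem{EG} A. Eremenko and A. Gabrielov, Singular perturbation of polynomial potentials in the complex domain with applications to $PT$-symmetric families, arXiv:1005.1696.
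\bibitem{EGS} A. Eremenko, A. Gabrielov and B. Shapiro, Zeros of eigenfunctions of some anharmonic oscillators, Ann. Inst. Fourier 58 (2008), 603--624; arXiv:math-ph/0612039.
\bibitem{EGS2} A. Eremenko, A. Gabrielov and B. Shapiro, High energy eigenfunctions of one-dimensional Schr\"odinger operators with polynomial potentials, Comput. Methods Funct. Theory 8 (2008), 513--529; arXiv:math-ph/0703049.
\bibitem{Giller} S. Giller, The high energy semiclassical asymptotics of loci of roots of fundamental solutions for polynomial potentials, arXiv:0803.0332.
\bibitem{Hezari} H. Hezari, Complex zeros of eigenfunctions of 1D Schr\"odinger operators, arXiv:math-ph/0703028.
\bibitem{Hille} E. Hille, Lectures on ordinary differential equations, Addison-Wesley, 1969.
\bibitem{LMSW} J. Loeffel, A. Martin, B. Simon and A. Wightman, Pad\'e approximants and the anharmonic oscillator, Phys. Lett. B 30 (1969), 656--658.
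\bibitem{Olver} F. Olver, Asymptotics and special functions, Academic Press, 1974.
\bibitem{Shin} K. C. Shin, On the eigenproblems of $PT$-symmetric oscillators, J. Math. Phys. 42 (2001), 2513--2530; arXiv:math-ph/0007006.
\bibitem{S} Y. Sibuya, Global theory of a second order linear ordinary differential equation with a polynomial coefficient, North-Holland, 1975.
\bibitem{U} A. Ushveridze, Quasi-exactly solvable models in quantum mechanics, Institute of Physics Publishing, 1994.
\end{thebibliography}
\end{document}
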